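\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\ol}{\overline{\lambda}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\trop}{trop}

\newtheorem{theoremi}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Pencils on curves in abelian varieties]{The monodromy of pencils on curves in very general abelian varieties}
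\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the dimension of a very general abelian variety which is a quotient of the jacobian of a covering of the line, in terms of the logarithm of the degree and the monodromy group. It follows that a curve in a very general abelian variety of dimension $g$ cannot be given by radicals of total degree less than $2^{c\sqrt g}$, and that the monodromy of any pencil of degree polynomial in $g$ involves an alternating group of degree almost linear in $g$. We also show that the very general isogeny factors of the jacobians arising from the $n$-gonal construction over the line have dimension $O(n^2)$.
\end{abstract}

\maketitle

\section*{Introduction}

Every abelian variety $A$ is a quotient of the jacobian of some curve $C$, and one would like $C$ to be as simple as possible. A general principally polarized abelian variety of dimension $g$ is a jacobian for $g\leq 3$ and a Prym variety for $g\leq 5$. For $g=6$ it is the Prym-Tyurin variety of a covering of $\bP^1$ of degree $27$ with monodromy group $W(E_6)$ \cite{adfio}. Such constructions start from a covering with prescribed monodromy and split its jacobian by correspondences. Izadi, Lange and Strehl \cite{ils} carried this out for the coverings of degree $2^{n-1}$ given by the $n$-gonal construction. They expected the resulting curves to represent classes which are not represented on a generic abelian variety.

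This raises the question of how complicated a curve in a very general abelian variety has to be. For the cohomology class, Engel and Schreieder \cite{es}, building on \cite{egfs}, give a lower bound which is exponential in $g$. Much less is known about the degree $k$ of a pencil $\varphi:C\ra\bP^1$. Pirola \cite{pirola} excluded $k=2$ for $g\geq 3$, and Alzati and Pirola \cite{ap} excluded $k=3$ for $g\geq 4$. Answering a question of \cite{bdelu}, Voisin \cite{voisin} proved that $k$ tends to infinity with $g$. Martin \cite{martin} then proved her conjecture that there is a linear lower bound. We know of no published bound which is better than linear.

In this paper we prove lower bounds for $k$ which exceed every polynomial in $g$, for all pencils whose monodromy does not involve a large alternating group. There is no hypothesis on the genus, the cohomology class or the singularities of the curve, or on the ramification of the pencil.

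Let $G$ be the monodromy group of $\varphi$, acting on a general fibre $\Omega$. We define the {\em depth} $\dep(\varphi)$ as the largest $\ell$ for which there are a point $z\in\Omega$ and subgroups $G=G_0\supset G_1\supset\dots\supset G_\ell$ with
\[
G_0z\supsetneq G_1z\supsetneq\dots\supsetneq G_\ell z .
\]
Let $\delta(k)$ be the least positive integer $\delta$ such that
\[
2^\delta>16k(\delta+1)^2 .
\]
Thus $\delta(k)\sim\log k$. All logarithms are to the base $2$.

\begin{theoremi}\label{main1}
Let $A$ be a very general polarized complex abelian variety of dimension $g$. Let $C$ be a smooth connected projective curve with a nonconstant map to $A$, and let $\varphi:C\ra\bP^1$ be a covering of degree $k$. Then
\[
g\leq \bigl(12\,\delta(k)+1\bigr)\cdot\dep(\varphi).
\]
\end{theoremi}

For many groups the depth is at most a power of $\log k$. We say that a group {\em involves} another one if the latter is a quotient of one of its subgroups.

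\begin{theoremi}\label{main2}
There is an absolute constant $c>0$ such that, in the situation of Theorem \ref{main1}, the following holds.
\begin{enumerate}
\item If $G$ is solvable, then $k\geq 2^{c\sqrt g}$.
\item If $\varphi$ is a composition of coverings of degree at most $a$, then $k\geq 2^{c\sqrt{g/a}}$.
\item If $a\geq 4$ and $G$ does not involve the alternating group $\mathfrak A_{a+1}$, then $(a+\log k)(\log k)^2\geq cg$.
\end{enumerate}
\end{theoremi}

By (3), if $k$ is bounded by a fixed power of $g$, then $G$ involves $\mathfrak A_n$ with $n$ at least a constant times $g/(\log g)^2$. Part (1) is a quantitative result on the analogue for abelian varieties of Zariski's problem of uniformization by radicals (see \cite{zariski}, \cite{ps}).

Now consider the $n$-gonal construction. Given a covering $X\ra Y$ of degree $n$ and an \'etale double cover $\tX\ra X$, let $\tC\ra Y$ be the curve of liftings to $\tX$ of the fibres of $X\ra Y$.

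\begin{theoremi}\label{main3}
Suppose that $Y$ has gonality $\gamma$, and let $C$ be the normalization of a component of $\tC$. If a very general abelian variety of dimension $g$ is an isogeny factor of $JC$, then
\[
g\leq \bigl(12\,\delta(2^n\gamma)+1\bigr)\bigl(\tfrac52 n+\gamma\bigr).
\]
For fixed $\gamma$ the right hand side is asymptotic to $30n^2$.
\end{theoremi}

This applies to all the eigen-abelian varieties of \cite{ils}, and to all their isogeny factors at special points of moduli. A linear bound on the gonality would give an estimate exponential in $n$.

The idea of the proof of Theorem \ref{main1} is to degenerate $A$ so that it acquires a torus of rank about $12\log k$. We show that some component of the limit of $C$ is not contracted in the abelian part and has lost a sheet of $\varphi$. Induction then finishes the proof. If there were no such component, the contracted components would form a tropical curve all of whose ends lie at torsion points of the tropical torus. The main point is that a tropical curve of this kind has no map to a tree with small fibres.

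Several ingredients are borrowed. Induction on the dimension by specialization is the method of \cite{pirola}, \cite{voisin} and \cite{martin}, where one specializes to products. The relations of Section 2 are higher order versions of the tropical Menelaus theorem (see \cite{mikhalkin}), and related determinantal invariants occur in Zharkov's work on the Ceresa cycle \cite{zharkov}. We estimate their ranks by a flattening, as in \cite{lo}. The link between gonality and small separators of the dual graph comes from \cite{dg}. The use of positivity in Section 3 is modelled on the lower bounds for designs in \cite{dgs}.

The paper is organized as follows. Section 1 contains the properties of the depth. In Section 2 we derive the relations satisfied by the ends of a tropical curve. In Section 3 we prove the combinatorial theorem, and in Section 4 we construct the degeneration to which it is applied. The main theorems are proved in Section 5. Section 6 is a remark on pencils with symmetric monodromy, for which we do not obtain a new bound.

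\section{The depth of a covering}

The definition of the depth makes sense for any transitive action of a finite group on a set, and depends only on the image of the group in the symmetric group. In particular it applies to any covering of connected curves in characteristic $0$.

\begin{lemma}\label{depth}
Let $G$ act transitively on a set $\Omega$ of $k$ elements, with depth $\ell$.
\begin{enumerate}
\item The depth $\ell$ is at most $k-1$. It is also at most the maximal length of a chain of subgroups of $G$, hence at most $\log|G|$. If $k\geq2$, then $\ell\geq 1$.
\item The action of a subgroup on one of its orbits $\Omega'\neq\Omega$ has depth at most $\ell-1$.
\item For a composition of coverings, $\dep(\psi\circ\chi)\leq\dep(\psi)+\dep(\chi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the definition. For (3), let $z$ and $G_0\supset\dots\supset G_\ell$ compute the depth of $\psi\circ\chi$, and put $z'=\chi(z)$. The monodromy of $\psi$ is the action of $G$ on $Gz'$. That of $\chi$ is the action of the stabilizer $G_{z'}$ on $G_{z'}z$. We have
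\[
|G_iz|=|G_iz'|\cdot|(G_i\cap G_{z'})z|,
\]
so at each step one of the two factors decreases. This happens at most $\dep(\psi)$ times for the first factor and at most $\dep(\chi)$ times for the second.
\end{proof}

\begin{proposition}\label{groups}
Let $\varphi$ be a covering of degree $k$ with monodromy group $G$.
\begin{enumerate}
\item If $G$ is solvable, then $\dep(\varphi)\leq\frac{13}{4}\log k$.
\item If $\varphi$ is a composition of coverings of degree at most $a$, then $\dep(\varphi)\leq a\log k$.
\item If $a\geq4$ and $G$ does not involve $\mathfrak A_{a+1}$, then $\dep(\varphi)\leq(a+\log k)\log k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (2) follows from Lemma \ref{depth}, since at most $\log k$ of the factors have degree greater than $1$.

For the other parts, write $\varphi$ as a composition of coverings with primitive monodromy groups. These groups are involved in $G$. Let $H$ be one of them, of degree $n$. By Lemma \ref{depth} it suffices to prove that $|H|\leq n^{13/4}$ in case (1) and that $|H|\leq n^{a+\log n}$ in case (3).

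The first inequality is the theorem of P\'alfy \cite{palfy} and Wolf \cite{wolf} on solvable primitive groups. For the second we use Mar\'oti's theorem \cite[Theorem 1.1]{maroti}, by which one of the following holds:
\begin{itemize}
\item $|H|<n^{1+\log n}$;
\item $H$ is the Mathieu group $M_n$ with $n\in\{11,12,23,24\}$;
\item $\mathfrak A_m^r\subset H\subset\mathfrak S_m\wr\mathfrak S_r$ and $n=\binom mj^r$ for some $0<j<m$.
\end{itemize}
In the first two cases the inequality is immediate. In the last case we have $m\leq a$ and $m^r\leq n$, so that $|H|\leq m^{mr}r^r\leq n^{a+\log n}$.
\end{proof}

\section{Relations among the ends of a tropical curve}

\subsection{Notation}
Let $I$ be a finite set and $(\be_i)_{i\in I}$ the standard basis of $\bR^I$. We fix a real symmetric $I\times I$ matrix $Q$ which is {\em independent}. By this we mean that its entries $Q_{ij}$, indexed by the unordered pairs $\{i,j\}$ with $i=j$ allowed, are linearly independent over $\bQ$.

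A {\em graph in $\bR^I$} is a finite oriented graph together with a point $x(v)\in\bR^I$ for each vertex $v$ and a vector $u_e\in\bQ^I$ for each edge $e$, such that
\[
x(e^+)-x(e^-)\in\bR u_e .
\]
Here $e^+$ and $e^-$ are the head and the tail of $e$. For a vertex $v$ we put
\[
u(v)=\sum_{e^+=v}u_e-\sum_{e^-=v}u_e .
\]
We call $v$ {\em rational} if $x(v)=Q\lambda(v)$ with $\lambda(v)\in\bQ^I$. Since $Q$ is independent, any single coordinate of $x(v)$ then determines $\lambda(v)$. In Sections 2 and 3 all polynomials have rational coefficients.

\subsection{The rank inequality}
Fix a subset $J\subset I$ with $2d$ elements. Let $\omega$ be a linear form on $\bQ^I$ which vanishes on $\bQ^J$. We denote by $L_\omega$ the space of affine functions
\[
\ell(y)=c+w\cdot y,\qquad c\in\bQ,\quad w\in\bQ^{I\setminus J},\quad\omega(w)=0,
\]
and by $L_\omega^d$ the span of the products of $d$ such functions.

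\begin{proposition}\label{rank}
Let $V$ be a set of rational vertices of a graph in $\bR^I$. Suppose that there are at most $b$ vertices $v\notin V$ with $u(v)\neq0$. Then the bilinear form
\[
B_\omega(p,q)=\sum_{v\in V}\omega(u(v))\,p(\lambda(v))\,q(\lambda(v))
\]
on $L_\omega^d$ has rank at most $b$.
\end{proposition}

\begin{proof}
Choose $\bQ$-linear maps $\theta_{ij}=\theta_{ji}:\bR\ra\bQ$ such that $\theta_{ij}(Q_{i'j'})$ is $1$ if $\{i,j\}=\{i',j'\}$ and is $0$ otherwise. We apply them to vectors coordinatewise. Put $E=L_\omega\otimes\bQ^J$. For $x\in\bR^I$ define a linear map $\widehat x:E\ra\bQ^I$ by
\[
\widehat x\bigl((c+w\cdot y)\otimes\be_j\bigr)=c\,\be_j+\sum_{i\notin J}w_i\,\theta_{ij}(x).
\]
Let $\Phi=\omega\wedge\bigwedge_{j\in J}\be_j^*$. For $u\in\bQ^I$ define an alternating form of degree $2d$ on $E$ by
\[
\alpha(u,x)(z_1,\dots,z_{2d})=\Phi\bigl(u,\widehat x(z_1),\dots,\widehat x(z_{2d})\bigr).
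\]
It is linear in $u$. It is decomposable or zero, being a pull-back of a contraction of $\Phi$. If we add a real multiple of $u$ to $x$, then $\widehat x$ changes by a map with values in $\bQ u$, so $\alpha(u,x)$ does not change. Thus $\alpha(u_e,x(e^+))=\alpha(u_e,x(e^-))$ for every edge. Summing over the edges gives
\begin{equation}\label{menelaus}
\sum_v\alpha(u(v),x(v))=0 .
\end{equation}

We regard an alternating form of degree $2d$ on $E$ as a bilinear form on $\bigwedge^dE$. A nonzero decomposable form has rank $\binom{2d}d$. By \eqref{menelaus}, the form $\alpha_V=\sum_{v\in V}\alpha(u(v),x(v))$ therefore has rank at most $b\binom{2d}d$.

We now compute this rank. For $\lambda\in\bQ^I$ and $i\neq j$ we have $\theta_{ij}(Q\lambda)=\lambda_j\be_i+\lambda_i\be_j$. So for $x=Q\lambda$ and $\ell=c+w\cdot y$,
\[
\widehat x(\ell\otimes\be_j)=\ell(\lambda)\,\be_j+\lambda_jw .
\]
This vector lies in the kernel of $\omega$, and $w$ has no component in $\bQ^J$. Hence
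\[
\alpha(u,Q\lambda)(\ell_1\otimes f_1,\dots,\ell_{2d}\otimes f_{2d})
=\omega(u)\,\ell_1(\lambda)\cdots\ell_{2d}(\lambda)\det(f_1,\dots,f_{2d}).
\]
Consider the surjection $\bigwedge^dE\ra L_\omega^d\otimes\bigwedge^d\bQ^J$ which sends $\bigwedge_i(\ell_i\otimes f_i)$ to $\prod_i\ell_i\otimes\bigwedge_if_i$. The last formula says that $\alpha_V$ is the pull-back, under this surjection, of the tensor product of $B_\omega$ with the perfect pairing on $\bigwedge^d\bQ^J$. Its rank is thus $\binom{2d}d$ times the rank of $B_\omega$.
\end{proof}

\subsection{Two consequences}
Let $S$ be a subset of $I\setminus J$. We consider polynomials in the variables $y_a$, $a\in S$, and write $\partial_a=\partial/\partial y_a$. The projection of $\lambda$ to $\bQ^S$ is denoted by $\ol$.

\begin{corollary}\label{curl}
Suppose $b=0$. For distinct $a,a'\in S$ and every polynomial $\psi$ of degree at most $2d+1$,
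\[
\sum_{v\in V}\Bigl(u_a(v)\,\partial_{a'}\psi(\ol(v))-u_{a'}(v)\,\partial_a\psi(\ol(v))\Bigr)=0 .
\]
\end{corollary}

\begin{proof}
By linearity we may assume $\psi=\ell^{2d+1}$ with $\ell=c+w\cdot y$ and $w\in\bQ^S$. For $\omega=w_{a'}\be_a^*-w_a\be_{a'}^*$ we have $\ell\in L_\omega$. The sum equals $(2d+1)B_\omega(\ell^d,\ell^d)$, which is zero.
\end{proof}

\begin{corollary}\label{shear}
Let $0$ be an element of $I$ outside $S\cup J$, and let $a\in S$. On the polynomials of degree at most $d$, the bilinear form
\[
R_a(p,q)=\sum_{v\in V}\Bigl(u_a(v)\,(pq)(\ol(v))-u_0(v)\,\lambda_0(v)\,\partial_a(pq)(\ol(v))\Bigr)
\]
has rank at most $2b$.
\end{corollary}

\begin{proof}
Take $\omega=\be_0^*+\tau\be_a^*$ with $\tau\in\bQ$. Then $L_\omega$ contains $1$, $y_a-\tau y_0$ and the $y_{a'}$ with $a'\in S\setminus\{a\}$. By Proposition \ref{rank}, the form
\[
B_\tau(p,q)=\sum_{v\in V}\bigl(u_0(v)+\tau u_a(v)\bigr)\,(pq)\bigl(\ol(v)-\tau\lambda_0(v)\be_a\bigr)
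\]
has rank at most $b$. So $(B_\tau-B_0)/\tau$ has rank at most $2b$ for $\tau\neq0$. Its limit as $\tau\ra0$ is $R_a$.
\end{proof}

\section{The combinatorial theorem}

\subsection{Networks}
Fix an integer $\delta\geq1$ and put
\[
d=2\delta,\qquad s=8\delta,\qquad r=s+2d=12\delta,
\]
\[
I=\{0,1,\dots,r\},\qquad S=\{1,\dots,s\},\qquad J=\{s+1,\dots,r\}.
\]
Let $Q$ be independent and positive definite. A prime on a vector or a matrix means that the index $0$ is omitted. We call an edge $e$ of a graph in $\bR^I$ {\em vertical} if $u_{e,0}\neq0$, and {\em horizontal} otherwise.

\begin{definition}\label{network}
A {\em network} is a connected graph $\Lambda$ in $\bR^I$ together with a set of vertices of valence one, called {\em ends}, such that
\begin{enumerate}
\item for every edge, $x(e^+)-x(e^-)=l_eu_e$ with $l_e>0$;
\item the ends are rational, and $u(v)=0$ at all other vertices;
\item there is at least one vertical edge;
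\item there is a map $\xi$ from the vertices to $\bR^r$ such that $\xi(e^+)-\xi(e^-)$ lies in $\bR u_e'$ for every edge and vanishes for every vertical edge, and such that $\xi(v)=Q'\lambda'(v)$ at every end.
\end{enumerate}
The network is {\em $k$-sheeted} if it has a map to a finite tree, taking vertices to vertices and edges onto edges, with at most $k$ edges over each edge and at most $k$ vertices other than ends over each vertex.
\end{definition}

In the application, the entries $Q_{0i}$ will tend to $0$, and $\xi$ will be the limit of $x$. The aim of this section is the following result.

\begin{theorem}\label{width}
If $2^\delta>16k(\delta+1)^2$, there is no $k$-sheeted network.
\end{theorem}

\subsection{Necks and floors}
Let $\Lambda$ be a network. The connected components of the subgraph formed by the vertical edges are called {\em necks}. Those of the subgraph formed by the horizontal edges are called {\em floors}. Each vertex lies on at most one neck and at most one floor.

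\begin{lemma}\label{neck}
Every neck $\nu$ contains an end, and all its ends have the same vector $\lambda'$. Moreover
\[
\sigma_\nu:=\sum_{v\text{ end of }\nu}u_0(v)\lambda_0(v)>0 .
\]
\end{lemma}

\begin{proof}
Horizontal edges do not contribute to $u_0(v)$. Summing over the ends of $\nu$, we therefore have
\[
\sum_v u_0(v)=0,\qquad\sum_v u_0(v)x_0(v)=\sum_{e\subset\nu}l_eu_{e,0}^2>0 .
\]
In particular $\nu$ has an end. Since $\xi$ is constant on $\nu$ and $Q'$ is invertible, $\lambda'$ is the same at all ends of $\nu$. On these ends $x_0(v)-Q_{00}\lambda_0(v)$ is thus constant, so the second sum equals $Q_{00}\sigma_\nu$.
\end{proof}

We write $\ol_\nu\in\bQ^s$ for the common value of $\ol$ at the ends of $\nu$. On a floor $H$ the function $x_0$ is constant. Hence all the ends of $H$, if there are any, have the same vector $\lambda$. We denote its projection by $\ol_H$.

\begin{lemma}\label{floor}
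Let $H$ be a floor which contains an end. Let $p$ be a polynomial of degree at most $d$ which vanishes at $\ol_\nu$ for all necks $\nu$ meeting $H$. Then for all $a\in S$,
\[
p(\ol_H)\sum_{v\text{ end of }H}u_a(v)=0 .
\]
\end{lemma}

\begin{proof}
With the positions $\xi(v)$ and the vectors $u_e'$, the floor $H$ is a graph in $\bR^r$. Let $V$ consist of its ends and of its vertices which lie on necks. These vertices are rational with respect to $Q'$, and a vertex on the neck $\nu$ has $\ol=\ol_\nu$. At all other vertices of $H$ the vector $u(v)$, computed in $H$, vanishes.

Choose $a'\neq a$ in $S$, and apply Corollary \ref{curl} to $\psi=p^2\cdot(y_{a'}-\ol_{H,a'})$. The gradient of $\psi$ vanishes at the points $\ol_\nu$ in question. At $\ol_H$ we have $\partial_a\psi=0$ and $\partial_{a'}\psi=p(\ol_H)^2$. The lemma follows.
\end{proof}

\subsection{Ideals which are almost stable under derivatives}
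Let $P$ be a set of edges of $\Lambda$, regarded as a subgraph. Its {\em boundary} $\partial P$ is the set of vertices which lie both on an edge in $P$ and on an edge not in $P$. Put
\[
Z(P)=\{\ol_\nu\;|\;\nu\text{ a neck meeting }P\}\subset\bQ^s .
\]
For a finite set $Z\subset\bQ^s$, let $\mathcal I_j(Z)$ be the space of polynomials of degree at most $j$ which vanish on $Z$. Let $h_j(Z)$ be its codimension in the space of all polynomials of degree at most $j$.

\begin{proposition}\label{stable}
Suppose $|\partial P|\leq b$ and let $a\in S$. The polynomials $p\in\mathcal I_d(Z(P))$ for which $\partial_ap$ vanishes on $Z(P)$ form a subspace of codimension at most $4b$ in $\mathcal I_d(Z(P))$.
\end{proposition}

\begin{proof}
Consider the necks and floors which meet $P$. Call one of them {\em outer} if it contains a vertex of $\partial P$, and {\em inner} otherwise. There are at most $b$ outer necks and at most $b$ outer floors. The inner ones are connected and avoid $\partial P$, so they are contained in $P$.

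Apply Corollary \ref{shear} to the graph $P$, with $V$ the set of ends of $\Lambda$ which lie in $P$. We impose on $p\in\mathcal I_d(Z(P))$ the following linear conditions, of which there are at most $2b+b+b$:
\begin{itemize}
\item $R_a(p,q)=0$ for all $q$ of degree at most $d$;
\item $p(\ol_H)=0$ for every outer floor $H$ which has an end;
\item $\partial_ap(\ol_\nu)=0$ for every outer neck $\nu$.
\end{itemize}

For such a $p$ we compute $R_a(p,q)$. An end on a floor has $u_0(v)=0$. The ends on an outer floor thus contribute nothing, by the second condition. The ends on an inner floor have total contribution zero by Lemma \ref{floor}, since every neck which meets this floor meets $P$. At an end on a neck $\nu$ the polynomial $p$ vanishes, and the contribution is
\[
-u_0(v)\lambda_0(v)\,\partial_ap(\ol_\nu)\,q(\ol_\nu).
\]
This is zero if $\nu$ is outer. Taking $q=\partial_ap$, we obtain
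\[
0=R_a(p,\partial_ap)=-\sum_{\nu\text{ inner}}\sigma_\nu\,\partial_ap(\ol_\nu)^2 .
\]
By Lemma \ref{neck}, $\partial_ap$ vanishes at $\ol_\nu$ for the inner necks as well.
\end{proof}

This property forces a gap in the possible values of $h_d$.

\begin{lemma}\label{gap}
Let $Z\subset\bQ^s$ be finite and $K\geq1$. Suppose that, for each $a$, the polynomials $p\in\mathcal I_d(Z)$ with $\partial_ap\in\mathcal I_d(Z)$ have codimension at most $K$ in $\mathcal I_d(Z)$. Then
\[
h_d(Z)\leq4K^2(\delta+1)^2\qquad\text{or}\qquad h_d(Z)\geq2^{\delta+1}K .
\]
\end{lemma}

\begin{proof}
Fix a monomial order which refines the degree. Call a monomial standard if it is not the leading monomial of a polynomial vanishing on $Z$. Let $n_j$ be the number of standard monomials of degree $j$, so that $h_j(Z)=n_0+\dots+n_j$.

Suppose that $M$ is standard of degree less than $d$ and that $y_aM$ is not standard. If $p$ has leading monomial $y_aM$, then $\partial_ap$ has leading monomial $M$, so it does not vanish on $Z$. Thus $y_aM$ is a leading monomial of $\mathcal I_d(Z)$ but not of the given subspace of codimension at most $K$. For each $a$ there are therefore at most $K$ such monomials $M$.

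A monomial of degree $j+1$ can be written as $y_aM$ in at most $j+1$ ways. For $j<d$ this gives
\[
(j+1)\,n_{j+1}\geq s\,(n_j-K).
\]
Since $s=4d$, the inequality $n_j\geq2K$ implies $n_{j+1}\geq2n_j$. If $n_j\geq2K$ for some $j\leq\delta$, it follows that $n_d\geq2^{\delta+1}K$. Otherwise $h_\delta(Z)\leq2K(\delta+1)$. In this case we use $h_{2\delta}(Z)\leq h_\delta(Z)^2$, which holds because the polynomials of degree at most $2\delta$ are spanned by products of two polynomials of degree at most $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{width}}
Let $\Lambda$ be a $k$-sheeted network. Write $h(P)=h_d(Z(P))$. Then
\[
h(P_1\cup P_2)\leq h(P_1)+h(P_2).
\]
Put $K=4k$ and $\mu=4K^2(\delta+1)^2$. The hypothesis on $\delta$ says that $2\mu<2^{\delta+1}K$. By Proposition \ref{stable} and Lemma \ref{gap},
\begin{equation}\label{jump}
|\partial P|\leq k\ \text{ and }\ h(P)\leq2\mu\quad\Longrightarrow\quad h(P)\leq\mu .
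\end{equation}

Choose a root of the tree. Given a vertex $t$ and a set of edges leading from $t$ away from the root, call the union of these edges and of everything beyond them a {\em branch} at $t$. Let $P$ be the set of edges of $\Lambda$ over a branch at $t$. The vertices of $\partial P$ lie over $t$ and are not ends, so $|\partial P|\leq k$.

We claim that $h(P)\leq\mu$, and argue by induction on the size of the branch. The claim is clear for the empty branch. A nonempty branch is either the union of two smaller branches, or the union of a single edge and a smaller branch. Over a single edge there are at most $k$ edges of $\Lambda$, and they meet at most $2k\leq\mu$ necks. In both cases $h(P)\leq2\mu$, and \eqref{jump} proves the claim. In particular
\[
h(\Lambda)\leq\mu<4^\delta .
\]

On the other hand $\partial\Lambda$ is empty. By Proposition \ref{stable}, the space $\mathcal I_d(Z(\Lambda))$ is stable under all the $\partial_a$. It does not contain $1$, because $\Lambda$ has a neck. So it is zero, and
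\[
h(\Lambda)=\binom{s+d}{d}=\binom{10\delta}{2\delta}\geq5^{2\delta}.
\]
This is a contradiction. \hfill$\Box$

\section{The degeneration}

\subsection{The set up}
Consider a principally polarized abelian variety over an algebraically closed field of characteristic $0$. We call it {\em generic} if its moduli point is the generic point of $\cA_g$ over $\bQ$. A generic abelian variety is simple, with endomorphism ring $\bZ$. In this section we prove the following proposition.

\begin{proposition}\label{drop}
Let $A$ be generic of dimension $g$, let $f:C\ra A$ be a nonconstant map from a smooth connected projective curve, and let $\varphi:C\ra\bP^1$ have degree $k$. Put $N=12\,\delta(k)+1$ and suppose $g>N$. Then there are a generic complex abelian variety $B$ of dimension $g-N$, a curve $C_1$ with a nonconstant map to $B$, and a covering $\varphi_1:C_1\ra\bP^1$ such that
\[
\deg\varphi_1<k,\qquad\dep(\varphi_1)<\dep(\varphi).
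\]
\end{proposition}

We use the notation of Section 3 with $\delta=\delta(k)$, so that $I$ has $N$ elements. The sum in $A$ of a fibre of $\varphi$ does not depend on the fibre. After translating $f$, we may assume that it is $0$. The composition of $f_*:JC\ra A$ with its dual $A\ra JC$ is multiplication by an integer $m>0$ on $A$.

Let $F=\bC((t^{\bR}))$ be the field of Hahn series. It is algebraically closed and complete, with value group $\bR$ and residue field $\bC$. Our data are defined over a finitely generated field, and $F$ has infinite transcendence degree over $\bQ$. Hence, by a suitable embedding of this field in $F$, we may take for $A$ {\em any} generic abelian variety of dimension $g$ over $F$. This does not change the genus of $C$, the integer $m$, or the monodromy action of $\varphi$.

\subsection{The abelian varieties $A_Q$}
Choose a principally polarized complex abelian variety $B$ of dimension $n=g-N$ and points $b_i\in B(\bC)$, $i\in I$, such that the field of moduli of $(B,(b_i))$ has transcendence degree $\binom{n+1}2+Nn$. Then $B$ is generic and the $b_i$ are linearly independent over $\bZ$. Identifying $B$ with its dual, let $\mathcal G$ be the extension of $B$ by $\mathbb G_m^I$ defined by the $b_i$. Choose nonzero elements $\tau_{ij}=\tau_{ji}$ in the fibres of the Poincar\'e bundle at the points $(b_i,b_j)$.

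Let $Q$ be positive definite and independent. The elements $t^{Q_{ij}}\tau_{ij}$ define a lattice $\bZ^I\subset\mathcal G(F)$ lifting the $b_i$. By Raynaud's uniformization (see \cite{bl}), the quotient $\mathcal G_F^{\an}/\bZ^I$ is the analytification of a principally polarized abelian variety $A_Q$ over $F$. We work with Berkovich spaces. The valuation map $\trop:\mathcal G_F^{\an}\ra\bR^I$ sends $\lambda\in\bZ^I$ to $Q\lambda$. It induces a map
\[
\trop:A_Q^{\an}\ra\bR^I/Q\bZ^I .
\]

\begin{lemma}
The abelian variety $A_Q$ is generic.
\end{lemma}

\begin{proof}
Let $F_0\subset F$ be the algebraic closure of its field of moduli. Uniformization commutes with extension of complete fields. So the value group of $F_0$ contains the $Q_{ij}$, and $(B,(b_i))$ is defined over the residue field of $F_0$. Abhyankar's inequality gives
\[
\operatorname{trdeg}_\bQ F_0\geq\binom{N+1}2+\binom{n+1}2+Nn=\binom{g+1}2 .\qedhere
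\]
\end{proof}

From now on $A=A_Q$.

\subsection{The tropical curve}
The curve $C$ has genus at least $g\geq2$. Let $\Gamma\subset C^{\an}$ be its minimal skeleton, that is, the dual graph of its stable reduction, with edge lengths $l_e$. We orient the edges. We recall the description of $\trop\circ f$ which follows from \cite{br}. The period lattice and the character lattice of $JC$ are both $H_1(\Gamma,\bZ)$, paired by means of the edge lengths, and the tropicalization of an Abel map is the retraction to $\Gamma$ followed by the tropical Abel map.

The homomorphism $f_*$ induces a map $\alpha:H_1(\Gamma,\bZ)\ra\bZ^I$ on periods and a map $\beta:\bZ^I\ra H_1(\Gamma,\bZ)$ on characters. These satisfy $\langle z,\beta\chi\rangle=\chi\cdot Q\alpha(z)$. Since $\beta$ is also the map induced on periods by the dual of $f_*$, we have $\alpha\beta=m$. Define $u_e\in\bZ^I$ by $\beta\chi=\sum_e(\chi\cdot u_e)\,e$. We obtain the following facts.
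\begin{itemize}
\item The map $\trop\circ f$ factors through the retraction $C^{\an}\ra\Gamma$. On the edge $e$ it is affine with derivative $u_e$.
\item We have $u(v)=0$ at every vertex of $\Gamma$.
\item We have
\begin{equation}\label{mass}
\sum_el_e\,u_e\,u_e^{T}=mQ .
\end{equation}
\end{itemize}

\subsection{Heavy points}
Let $\widehat C\ra C^{\an}$ be the pull-back by $f$ of the covering $\mathcal G_F^{\an}\ra A^{\an}$. Projection and reduction give a map to the scheme $B$,
\[
\rho:\widehat C\ra\mathcal G_F^{\an}\ra B_F^{\an}\ra B .
\]
The deck transformation $\lambda\in\bZ^I$ translates $\rho$ by $\sum\lambda_ib_i$. We call a point $v\in C^{\an}$ {\em heavy} if its lifts are mapped by $\rho$ to points which are not closed.

If $v$ is heavy, the residue field of $\cH(v)$ is transcendental over $\bC$. So it is the function field of a complex curve $C_v$, and $C_v$ has a nonconstant map to $B$. In particular $C_v$ has positive genus, and $v$ is a vertex of $\Gamma$. The map $\varphi$ induces a covering $\varphi_v$ from $C_v$ to the residue curve of $\varphi(v)$, which is $\bP^1$.

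\begin{lemma}\label{heavy}
Let $v$ be heavy.
\begin{enumerate}
\item If $\varphi^{-1}(\varphi(v))\neq\{v\}$, then $\deg\varphi_v<k$ and $\dep(\varphi_v)<\dep(\varphi)$.
\item If $\varphi^{-1}(\varphi(v))=\{v\}$, then $k\cdot\trop f(v)=0$ in $\bR^I/Q\bZ^I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=\varphi(v)$.

(1) Write $C=C'/H$, where $C'\ra\bP^1$ is the Galois closure, with group $G$. Let $w$ be a point of ${C'}^{\an}$ over $v$, and let $D\subset G$ be its stabilizer. Then $D$ is the Galois group of $\cH(w)$ over $\cH(\eta)$. The residue characteristic is $0$ and both value groups are $\bR$, so this extension is unramified. Hence $D$ is also the Galois group of the extension of residue fields, and $\bC(C_v)$ is the fixed field of $D\cap H$.

The monodromy of $\varphi_v$ is therefore the action of $D$ on the orbit of the trivial coset in $G/H$. The orbits of $D$ on $G/H$ correspond to the points of $\varphi^{-1}(\eta)$, so this orbit is a proper subset. We conclude by Lemma \ref{depth} (2).

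(2) The complement of $\eta$ in $\bP^{1,\an}$ is a disjoint union of infinitely many open discs. Only finitely many of them meet the finite tree $\varphi(\Gamma)$. Choose $y\in\bP^1(F)$ in one of the others, and let $c\in\varphi^{-1}(y)$. The image of the path from $c$ to its retraction on $\Gamma$ must leave this disc, so it passes through $\eta$. The path thus passes through $v\in\Gamma$, which means that $c$ retracts to $v$. The $k$ points of the fibre over $y$, counted with multiplicity, have sum $0$ in $A$. Applying $\trop$ gives the assertion.
\end{proof}

\subsection{Construction of a network}
If case (1) of Lemma \ref{heavy} occurs for some $Q$ and some $v$, then Proposition \ref{drop} holds with $C_1=C_v$. So we assume that, for every $Q$, all heavy points are as in case (2), and we derive a contradiction.

By \eqref{mass}, $\Gamma$ has a vertical edge. Remove the heavy points from $\Gamma$, and take the connected component which contains the interior of this edge. Complete each of its open half-edges by a separate new vertex, which we declare to be an end. Call the resulting graph $\Lambda$.

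\begin{lemma}\label{lift}
The map $\trop\circ f$ lifts to a map $x:\Lambda\ra\bR^I$. Conditions {\em (1)}, {\em (2)} and {\em (3)} of Definition \ref{network} hold, and $\lambda(v)\in\frac1k\bZ^I$ at every end.
\end{lemma}

\begin{proof}
The preimage under $\rho$ of a closed point of $B$ is open. So $\rho$ is constant along any path in $\widehat C$ which avoids the lifts of the heavy points. Consider a loop in $\Lambda$ which avoids the ends, and let $\lambda\in\bZ^I$ be the associated deck transformation. Then $\sum\lambda_ib_i=0$, and hence $\lambda=0$. So the complement of the ends lifts to $\widehat C$. Composing with $\trop$ and extending by continuity defines $x$. The remaining assertions follow from Section 4.3 and Lemma \ref{heavy} (2).
\end{proof}

To obtain condition (4) we let $Q$ vary. Fix an independent positive definite matrix $Q'$ of size $r$. Fix also real numbers $c_0>0,c_1,\dots,c_r$ which are linearly independent over $\bQ$. Complete $Q'$ to a symmetric matrix $Q$ by
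\[
Q_{0i}=\eps c_i\qquad(0\leq i\leq r).
\]
If $\eps>0$ is small and transcendental over the field generated by the fixed numbers, then $Q$ is positive definite and independent. As $\eps\ra0$ we have $(Q^{-1})_{00}=O(1/\eps)$, and all other entries of $Q^{-1}$ are bounded.

\begin{lemma}\label{limit}
For a suitable $\eps$, the graph $\Lambda$ is a network.
\end{lemma}

\begin{proof}
We first show that the vectors $u_e$ are bounded independently of $\eps$. The $i$-th coordinate of $Q^{-1}\circ\trop\circ f$ is a map $\Gamma\ra\bR/\bZ$ with slope $(Q^{-1}u_e)_i$ on the edge $e$. Since $u(v)=0$ at all vertices of $\Gamma$, the sum of the absolute values of the slopes over a general fibre of this map does not depend on the fibre. Integrating over $\bR/\bZ$ and using \eqref{mass}, we find that this sum is
\[
\sum_el_e(Q^{-1}u_e)_i^2=m\,(Q^{-1})_{ii} .
\]
Therefore $|(Q^{-1}u_e)_i|\leq m(Q^{-1})_{ii}$ for all $e$. As $Q\be_0=O(\eps)$, the vector $u_e=\sum_i(Q^{-1}u_e)_i\,Q\be_i$ is bounded.

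The $u_e$ are integral. So \eqref{mass} shows that $l_e=O(1)$ if $u_e\neq0$, and that $l_e=O(\eps)$ if $e$ is vertical. The number of edges is bounded in terms of the genus of $C$. Choose the lift $x$ so that $Q^{-1}x$ lies in $[0,1]^I$ at one vertex. Then $x(v)=O(1)$ and $x_0(v)=O(\eps)$ at all vertices. Hence the vectors $\lambda(v)=Q^{-1}x(v)\in\frac1k\bZ^I$ at the ends are bounded.

We can thus choose a sequence of admissible values $\eps\ra0$ along which the graph $\Lambda$, its set of ends, the $u_e$ and the $\lambda(v)$ are constant, and along which each $x'(v)$ converges. Let $\xi(v)$ be the limit. Then $\xi(e^+)-\xi(e^-)$ is the limit of $l_eu_e'$. It lies in $\bR u_e'$, and it is zero if $e$ is vertical. At an end, $x'(v)=(Q\lambda(v))'$ tends to $Q'\lambda'(v)$. So condition (4) holds for every member of the sequence.
\end{proof}

\subsection{Proof of Proposition \ref{drop}}
Fix $\eps$ as in Lemma \ref{limit}. By \cite[Theorem A]{abbr} there is a finite tree $T\subset\bP^{1,\an}$ such that $\varphi^{-1}(T)$ is a skeleton of $C$ and $\varphi^{-1}(T)\ra T$ is a finite harmonic morphism. In particular $\varphi^{-1}(T)$ contains $\Gamma$ and, after subdivision, $\varphi$ maps its edges onto edges of $T$. Every fibre of $\varphi$ has at most $k$ points.

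A subdivision of a network is a network, since $x$ and $\xi$ extend linearly along the edges. The complement of the ends in $\Lambda$ is a subset of $\Gamma$. So a subdivision of $\Lambda$ is a $k$-sheeted network, which contradicts Theorem \ref{width}. \hfill$\Box$

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{main1}}
A very general complex abelian variety with a polarization of any given type is isogenous to a generic principally polarized one. So it suffices to treat generic abelian varieties of dimension $g\geq1$.

We use induction on $k$. The case $k=1$ does not occur, since $A$ contains no rational curve. Let $k\geq2$, so that $\dep(\varphi)\geq1$, and put $N=12\,\delta(k)+1$. If $g\leq N$, there is nothing to prove. Otherwise we apply the induction hypothesis to the covering $\varphi_1$ of Proposition \ref{drop}. As $\delta$ is a nondecreasing function, this gives
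\[
g-N\leq N\dep(\varphi_1)\leq N(\dep(\varphi)-1),
\]
and hence $g\leq N\dep(\varphi)$. \hfill$\Box$

\subsection{Proof of Theorem \ref{main2}}
There is an absolute constant $c_1$ with $12\,\delta(k)+1\leq c_1\log k$ for all $k\geq2$. Combining Theorem \ref{main1} with Proposition \ref{groups}, we obtain in the three cases
\[
g\leq\tfrac{13}4c_1(\log k)^2,\qquad g\leq c_1a(\log k)^2,\qquad g\leq c_1(a+\log k)(\log k)^2 .
\]
These are the required inequalities. \hfill$\Box$

\medskip

Since $\delta(k)\sim\log k$, in case (1) we have more precisely $g\leq(39+o(1))(\log k)^2$. Hence $k\geq2^{\sqrt g/7}$ for all large $g$.

\subsection{Proof of Theorem \ref{main3}}
The covering $C\ra Y$ has degree at most $2^n$. Its monodromy is the action of a subgroup of $(\bZ/2\bZ)^n\rtimes\mathfrak S_n$ on an orbit in the set of bit vectors of length $n$. A chain of subgroups of $\mathfrak S_n$ has length less than $3n/2$ by \cite{cst}. So a chain of subgroups of the semidirect product has length less than $5n/2$.

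Let $\varphi$ be the composition of $C\ra Y$ with a covering $Y\ra\bP^1$ of degree $\gamma$. By Lemma \ref{depth},
\[
\deg\varphi\leq2^n\gamma,\qquad\dep(\varphi)\leq\tfrac52n+\gamma .
\]
The curve $C$ has a nonconstant map to every nonzero isogeny factor of $JC$. So Theorem \ref{main1} applies and gives the result. \hfill$\Box$

\section{A remark on symmetric monodromy}

The natural action of $\mathfrak S_k$ has depth $k-1$, because a chain of subgroups can remove the sheets one at a time. For a pencil with this monodromy, Theorem \ref{main1} only bounds $k$ from below by a constant times $g/\log g$, which is weaker than the bound of \cite{martin}. We have therefore not proved that the gonality of an arbitrary curve in a very general abelian variety grows faster than every polynomial in $g$. Theorem \ref{main2} (3) reduces that question to pencils whose monodromy involves an alternating group of degree at least a constant times $g/(\log g)^2$. We also leave open whether, for large $g$, a very general abelian variety contains any curve given by radicals.

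\begin{thebibliography}{99}

\bibitem{adfio} V. Alexeev, R. Donagi, G. Farkas, E. Izadi, A. Ortega, {\em The uniformization of the moduli space of principally polarized abelian 6-folds}, J. Reine Angew. Math. {\bf 761} (2020).

\bibitem{ap} A. Alzati, G. P. Pirola, {\em Rational orbits on three-symmetric products of abelian varieties}, Trans. Amer. Math. Soc. {\bf 337} (1993).

\bibitem{abbr} O. Amini, M. Baker, E. Brugall\'e, J. Rabinoff, {\em Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta}, Res. Math. Sci. {\bf 2} (2015).

\bibitem{br} M. Baker, J. Rabinoff, {\em The skeleton of the Jacobian, the Jacobian of the skeleton, and lifting meromorphic functions from tropical to algebraic curves}, Int. Math. Res. Not. (2015).

\bibitem{bdelu} F. Bastianelli, P. De Poi, L. Ein, R. Lazarsfeld, B. Ullery, {\em Measures of irrationality for hypersurfaces of large degree}, Compos. Math. {\bf 153} (2017).

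\bibitem{bl} S. Bosch, W. L\"utkebohmert, {\em Degenerating abelian varieties}, Topology {\bf 30} (1991).

\bibitem{cst} P. J. Cameron, R. Solomon, A. Turull, {\em Chains of subgroups in symmetric groups}, J. Algebra {\bf 127} (1989).

\bibitem{dgs} P. Delsarte, J. M. Goethals, J. J. Seidel, {\em Spherical codes and designs}, Geom. Dedicata {\bf 6} (1977).

\bibitem{dg} J. van Dobben de Bruyn, D. Gijswijt, {\em Treewidth is a lower bound on graph gonality}, Algebr. Comb. {\bf 3} (2020).

\bibitem{egfs} P. Engel, O. de Gaay Fortman, S. Schreieder, {\em Matroids and the integral Hodge conjecture for abelian varieties}, arXiv:2507.15704.

\bibitem{es} P. Engel, S. Schreieder, {\em On the degree of subvarieties on abelian varieties}, arXiv:2606.31894.

\bibitem{ils} E. Izadi, H. Lange, V. Strehl, {\em Correspondences with split polynomial equations}, arXiv preprint, 2007.

\bibitem{lo} J. M. Landsberg, G. Ottaviani, {\em Equations for secant varieties of Veronese and other varieties}, Ann. Mat. Pura Appl. {\bf 192} (2013).

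\bibitem{maroti} A. Mar\'oti, {\em On the orders of primitive groups}, J. Algebra {\bf 258} (2002).

\bibitem{martin} O. Martin, {\em On a conjecture of Voisin on the gonality of very general abelian varieties}, Adv. Math. {\bf 369} (2020).

\bibitem{mikhalkin} G. Mikhalkin, {\em Quantum indices and refined enumeration of real plane curves}, Acta Math. {\bf 219} (2017).

\bibitem{palfy} P. P. P\'alfy, {\em A polynomial bound for the orders of primitive solvable groups}, J. Algebra {\bf 77} (1982).

\bibitem{pirola} G. P. Pirola, {\em Curves on generic Kummer varieties}, Duke Math. J. {\bf 59} (1989).

\bibitem{ps} G. P. Pirola, E. Schlesinger, {\em A curve algebraically but not rationally uniformized by radicals}, J. Algebra {\bf 289} (2005).

\bibitem{voisin} C. Voisin, {\em Chow rings and gonality of general abelian varieties}, Ann. H. Lebesgue {\bf 1} (2018).

\bibitem{wolf} T. R. Wolf, {\em Solvable and nilpotent subgroups of $GL(n,q^m)$}, Canad. J. Math. {\bf 34} (1982).

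\bibitem{zariski} O. Zariski, {\em Sull'impossibilit\`a di risolvere parametricamente per radicali un'equazione algebrica $f(x,y)=0$ di genere $p>6$ a moduli generali}, Atti Accad. Naz. Lincei Rend. (6) {\bf 3} (1926).

\bibitem{zharkov} I. Zharkov, {\em $C$ is not equivalent to $C^-$ in its Jacobian: a tropical point of view}, Int. Math. Res. Not. (2015).

\end{thebibliography}

\end{document}
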